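\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[defi]{Remark}
\numberwithin{equation}{section}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\M{\mathbb{M}}
\def\Dd{\mathfrak{D}}
\def\Cc{\mathfrak{C}}
\def\ep{\varepsilon}
\newcommand{\I}[1]{\mathbf{1}\{#1\}}

\begin{document}
\title{A sampling representation with optimal distortion\\ for all exchangeable semi-metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Gufler, every exchangeable semi-ultrametric on $\N$ arises by iid sampling from a random marked metric measure space. We remove the assumption of ultrametricity. Every exchangeable semi-metric lies within a factor $3$ of such a sample, and within a factor $3^{1/q}$ if its $q$-th power is a semi-metric. The constant is optimal for each $q\in[1,\infty]$, and $q=\infty$ is Gufler's theorem. We show that the representation is exact if and only if one configuration, modeled on the graph $K_{2,\infty}$, does not occur with positive density. We also determine the least additive error up to a factor $2$. For $\delta$-hyperbolic semi-metrics it is at most $2\delta$, which is again optimal.
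\end{abstract}
{\scriptsize\tableofcontents}

\section{Introduction}
\subsection{Background on exchangeable distance matrices and dust}
A random semi-metric on $\N$ is exchangeable if its distribution is unchanged when finitely many integers are permuted. The basic example is the matrix of distances between iid points of a separable metric space. No point of such a sample is isolated, and Vershik \cite[Theorem 5]{V} showed that a condition of this kind characterizes the mixtures of these examples. Isolated points, known as dust in coalescent theory, appear when one passes to limits, for instance of large stars.

Gufler \cite{G} found a representation that allows for dust when the semi-metric is a semi-ultrametric, that is, when it encodes a coalescent tree. It uses the marked metric measure spaces of Depperschmidt, Greven, and Pfaffelhuber \cite{DGP}. Such a space $(X,d_X,\mu)$ is a complete and separable metric space with a probability measure $\mu$ on $X\times\R_+$. A $\mu$-iid sequence $(x(i),v(i))_{i\in\N}$ gives the semi-metric
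\begin{equation}
\label{eq:sample}
\rho(i,j)=\bigl(v(i)+d_X(x(i),x(j))+v(j)\bigr)\I{i\neq j},
\end{equation}
in which $i$ is attached to the point $x(i)$ by a branch of length $v(i)$. We call a random semi-metric \emph{representable} if it is distributed as \eqref{eq:sample} for a random marked metric measure space. Theorem 3.9 of \cite{G} says that exchangeable semi-ultrametrics are representable, and that the space can be reconstructed from a realization. Elek and Tardos \cite{ET} later identified the sampling limits of finite trees with objects of the same form, called dendrons, and Janson \cite{J} treated arbitrary scalings. Their results give \eqref{eq:sample} for tree metrics.

For general exchangeable semi-metrics one has the Aldous--Hoover theorem \cite[Chapter 7]{K} and the quantum metric measure spaces of Elek \cite{E}. In these representations each pair of points carries its own randomness. This cannot be avoided, because every exchangeable graph can be encoded by distances $1$ and $2$. In particular, \eqref{eq:sample} does not hold in general. We determine how close one can always come to \eqref{eq:sample}, and when it holds exactly.

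\subsection{The representation without ultrametricity}
For $q\in[1,\infty)$, a semi-metric $\rho$ is a $q$-semi-metric if
\[\rho(i,k)^q\leq\rho(i,j)^q+\rho(j,k)^q\quad\text{for all }i,j,k,\]
and an $\infty$-semi-metric is a semi-ultrametric. This scale joins the hypothesis of \cite{G} to no hypothesis at all. Our main result, Theorem~\ref{thm:main}, associates with each exchangeable $q$-semi-metric $\rho$ a representable $\tilde\rho$ such that
\[\rho(i,j)\leq\tilde\rho(i,j)\leq 3^{1/q}\rho(i,j)\quad\text{for all }i,j\in\N\text{ a.\,s.}\]
The constant is optimal for every $q$. There is no exceptional set of pairs, and no boundedness or ergodicity is assumed. As in \cite{G}, the marked metric measure space is a function of the realization of $\rho$.

Theorem~\ref{thm:exact} characterizes the representable semi-metrics by a single excluded configuration. Corollary~\ref{cor:class} then identifies all closed hereditary classes in which the representation is always exact. Besides tree metrics, these include sums of a bounded number of tree metrics, and the totally decomposable metrics that underlie phylogenetic split networks. Theorem~\ref{thm:add} bounds the least additive error from both sides, for each individual exchangeable distribution. In Proposition~\ref{prop:spread} we also weaken exchangeability to spreadability.

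\subsection{The method}
We describe each point by its distances to a sequence of reference points, as in the second proof of \cite[Theorem 3.9]{G}. The triangle inequality then gives a lower and an upper estimate for each distance. These estimates are those of the beacon method of Kleinberg, Slivkins, and Wexler \cite{KSW}. The factor $3$ for a route through a nearest reference point is familiar from that work and from Thorup and Zwick \cite{TZ}. However, neither estimate is of the form \eqref{eq:sample} in general, and if one simply attaches each point to a nearest reference point, the triangle inequality only yields the factor $5$.

We instead reveal the reference points one at a time. After a normalization, the lower estimate increases and the upper estimate decreases, and we take the level at which they cross. Lemma~\ref{lem:R} shows that this level is a separable semi-metric. A regularization and a conditional expectation then remove the dependence on the reference points.

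\subsection{Further related work}
Foutel-Rodier, Lambert, and Schertzer \cite{FLS} represent exchangeable coalescents by nested interval-partitions. Forman, Haulk, and Pitman \cite{FHP} treat exchangeable hierarchies. Chatterjee and Sloman \cite{CS} approximate spaces that are hyperbolic on average by trees, with an error that is small on average. Our errors are uniform, and our space $X$ need not be a tree. The branch lengths in Section~\ref{sec:dec} are the isolation indices of the trivial splits in the theory of Bandelt and Dress \cite{BD}, where the metric of $K_{2,3}$ is the basic indecomposable example. The proofs also use the functions of Kat\v{e}tov \cite{Ka} and the partial metric inequality of Matthews \cite{M}.

\section{Reduced distance matrices}
\label{sec:dec}
Let $\Dd\subset\R_+^{\N^2}$ be the set of semi-metrics on $\N$, with the product topology, and let $\hat\Dd=\Dd\times\R_+^\N$. Inequalities between matrices are meant entrywise, and $[n]=\{1,\ldots,n\}$. We call $r\in\Dd$ \emph{dust-free} if $\inf_{j\neq i}r(i,j)=0$ for every $i$. As in \cite{G}, we define $\alpha:\hat\Dd\to\Dd$ by
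\[\alpha(r,v)(i,j)=(v(i)+r(i,j)+v(j))\I{i\neq j}.\]
For $\rho\in\Dd$, we define $\beta(\rho)=(r,v)$ by
\begin{equation}
\label{eq:beta}
\begin{aligned}
v(i)&=\tfrac12\inf\{\rho(j,i)+\rho(i,k)-\rho(j,k):j,k\in\N\setminus\{i\},\ j\neq k\},\\
r(i,j)&=(\rho(i,j)-v(i)-v(j))\I{i\neq j}.
\end{aligned}
\end{equation}
We call $r$ the \emph{reduced matrix} of $\rho$, and we write $\kappa(i)=\inf_{j\neq i}r(i,j)$.

\begin{lem}
\label{lem:beta}
The map $\beta$ takes values in $\hat\Dd$, and $\alpha\circ\beta$ is the identity. If $(r,v)\in\hat\Dd$ and $r$ is dust-free, then $\beta\circ\alpha(r,v)=(r,v)$.
\end{lem}
\begin{proof}
Let $i,j,k$ be distinct, and let $(r,v)=\beta(\rho)$. Adding the bounds on $v(i)$ and $v(j)$ given by this triple yields $v(i)+v(j)\leq\rho(i,j)$. The triangle inequality for $r$ follows from
\begin{equation}
\label{eq:excess}
r(j,i)+r(i,k)-r(j,k)=\rho(j,i)+\rho(i,k)-\rho(j,k)-2v(i).
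\end{equation}
The identity \eqref{eq:excess} also holds when $(r,v)\in\hat\Dd$ is arbitrary and $\rho=\alpha(r,v)$. Its left-hand side lies in $[0,2r(i,j)]$, which gives the last assertion.
\end{proof}

For four distinct integers, we set
\[\Delta_\rho(a,c;b,b')=\rho(a,c)+\rho(b,b')-\rho(a,b)-\rho(b',c).\]
Each integer occurs once with each sign, so $\Delta_\rho=\Delta_r$ for the reduced matrix $r$. We call $\rho$ \emph{$\delta$-hyperbolic} if always $\Delta_\rho(a,c;b,b')\wedge\Delta_\rho(a,c;b',b)\leq2\delta$. This is the usual four-point condition. Tree metrics and semi-ultrametrics are $0$-hyperbolic.

\begin{defi}
An \emph{obstruction} in $\rho\in\Dd$ consists of distinct $a,c\in\N$ and an infinite $\rho$-bounded set $B\subset\N\setminus\{a,c\}$ such that
\[\inf\{\Delta_\rho(a,c;b,b'):b,b'\in B,\ b\neq b'\}>0.\]
It is \emph{dense} if $B$ has positive upper density in $\N$.
\end{defi}
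The model is the graph distance in the complete bipartite graph with sides $\{a,c\}$ and $B$, for which the infimum is $2$.

\begin{rem}
\label{rem:tree}
A $0$-hyperbolic $\rho$ has no obstruction. Indeed, it satisfies
\[\Delta_\rho(a,c;b,b')\leq|\rho(a,b)-\rho(a,b')|+|\rho(c,b)-\rho(c,b')|,\]
and the right-hand side can be made arbitrarily small within an infinite bounded set. This can be done for finitely many semi-metrics at once. Hence finite sums of $0$-hyperbolic semi-metrics have no obstruction either.
\end{rem}

\section{Representations by marked metric measure spaces}
\label{sec:results}
\subsection{Preliminaries}
For a marked metric measure space $\chi$, let $\nu^\chi$ be the distribution of the $\hat\Dd$-valued random variable $((d_X(x(i),x(j)))_{i,j},v)$ obtained from a $\mu$-iid sequence. Spaces with the same $\nu^\chi$ are identified. Under weak convergence of $\nu^\chi$, the classes form a Polish space $\hat\M$ \cite{DGP}. Thus $\rho$ is representable if its distribution is $\E[\alpha(\nu^\chi)]$ for an $\hat\M$-valued random variable $\chi$, where $\alpha(\nu^\chi)$ denotes the image measure.

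Given $(r,v)\in\hat\Dd$, let $X$ be the metric completion of $(\N,r)$. Let $\hat\Dd^*$ be the set of those $(r,v)$ for which the measures $n^{-1}\sum_{i\leq n}\delta_{(i,v(i))}$ on $X\times\R_+$ converge weakly to a probability measure $\mu$. On $\hat\Dd^*$, let $\hat\psi(r,v)$ be the class of $(X,r,\mu)$, and elsewhere let $\hat\psi$ take a fixed value. We use two facts from \cite[Propositions 3.7 and 10.5]{G}, neither of which assumes ultrametricity. The map $\hat\psi$ is measurable, and for every $\chi\in\hat\M$,
\begin{equation}
\label{eq:recon}
(r,v)\in\hat\Dd^*\quad\text{and}\quad\hat\psi(r,v)=\chi\qquad\text{for $\nu^\chi$-a.\,e.\ }(r,v).
\end{equation}

A collection of random matrices and vectors indexed by $\N$ is exchangeable if its joint distribution is invariant under simultaneous finite permutations of the indices. A \emph{factor} of $\rho$ is a measurable function $\tilde\rho$ of $\rho$ such that $(\rho,\tilde\rho)$ is exchangeable.

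The next proposition is a version of Vershik's theorem with marks. It shows that the reconstruction statements of \cite{G} hold for every representable semi-metric. All remaining proofs are given in Section~\ref{sec:proofs}.

\begin{prop}
\label{prop:repr}
An exchangeable semi-metric $\rho$ is representable if and only if its reduced matrix is a.\,s.\ dust-free. In that case, let $\chi=\hat\psi\circ\beta(\rho)$, and let $\rho'$ have conditional distribution $\alpha(\nu^\chi)$ given $\chi$. Then:
\begin{enumerate}[label=(\roman*)]
\item $\beta(\rho)\in\hat\Dd^*$ a.\,s.
\item $\rho'$ has the distribution of $\rho$.
\item $\hat\psi\circ\beta(\rho')=\chi$ a.\,s.
\end{enumerate}
Moreover, every $\hat\M$-valued random variable that represents $\rho$ is distributed as $\chi$.
\end{prop}

\subsection{The representation with optimal distortion}
\begin{thm}
\label{thm:main}
Let $q\in[1,\infty]$, and let $\rho$ be an exchangeable $q$-semi-metric on $\N$. Then $\rho$ has a representable factor $\tilde\rho$ with
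\begin{equation}
\label{eq:main}
\rho\leq\tilde\rho\leq3^{1/q}\rho\quad\text{a.\,s.}
\end{equation}
In particular, assertions (i)--(iii) of Proposition~\ref{prop:repr} hold for $\tilde\rho$ and $\chi=\hat\psi\circ\beta(\tilde\rho)$.

The constant is optimal. For each $q$, there is an exchangeable $q$-semi-metric $\rho$ that cannot be coupled with any representable $\tilde\rho$ such that $\rho\leq\tilde\rho\leq C\rho$ a.\,s.\ with $C<3^{1/q}$.
\end{thm}

\begin{rem}
For $q=\infty$ we have $\tilde\rho=\rho$. In \cite{G} the marks are defined as $\frac12\inf_{j\neq i}\rho(i,j)$. By \cite[Proposition 3.4]{G} and Lemma~\ref{lem:beta}, they agree a.\,s.\ with \eqref{eq:beta} for a representable semi-ultrametric. Hence this case is \cite[Theorem 3.9]{G}.

The range of $q$ cannot be extended. For $q<1$ and iid uniform $U_i$ in $[0,1]$, the matrix $|U_i-U_j|^{1/q}$ satisfies the $q$-triangle inequality. It is not within a constant factor of any semi-metric, as one sees by subdividing $[0,1]$.
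\end{rem}

\begin{rem}
The random variable $\chi$ is a.\,s.\ unchanged by finite permutations of $\rho$. It is therefore constant if $\rho$ is ergodic. Weak limits of distance matrix distributions are ergodic by \cite[Lemma 7.35]{K}. So every point of Gromov's sampling compactification, studied in \cite{E}, lies within a factor $3$ of a single marked metric measure space.
\end{rem}

A random semi-metric $\rho$ is \emph{spreadable} if $(\rho(f(i),f(j)))_{i,j}$ is distributed as $\rho$ for every strictly increasing $f:\N\to\N$. For matrices this is weaker than exchangeability. An example is $(1+U_{i\wedge j})\I{i\neq j}$.

\begin{prop}
\label{prop:spread}
Every spreadable $q$-semi-metric $\rho$ can be coupled with a representable $\tilde\rho$ such that \eqref{eq:main} holds. In particular, spreadable semi-ultrametrics are exchangeable.
\end{prop}

\subsection{When the representation is exact}
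\begin{thm}
\label{thm:exact}
An exchangeable semi-metric is representable if and only if, outside a null set, it has no dense obstruction.
\end{thm}

We call $\Cc\subset\Dd$ \emph{hereditary} if $(\rho(f(i),f(j)))_{i,j}\in\Cc$ for all $\rho\in\Cc$ and all maps $f:\N\to\N$.

\begin{cor}
\label{cor:class}
For a closed hereditary set $\Cc\subset\Dd$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item Every exchangeable $\Cc$-valued random variable is representable.
\item No element of $\Cc$ has an obstruction.
\item There is no $\rho\in\Cc$ such that $\rho(1,b)=x$, $\rho(2,b)=y$, and $\rho(b,b')=z$ for all distinct $b,b'\geq3$, with constants that satisfy $\rho(1,2)+z>x+y$.
\end{enumerate}
\end{cor}

\begin{rem}
By Remark~\ref{rem:tree}, an exchangeable semi-metric that is a.\,s.\ a finite sum of tree metrics is representable. The summands need not be exchangeable.

A semi-metric on a finite set is totally decomposable if it is a positive combination of the cut semi-metrics of a weakly compatible family of splits. Weak compatibility means that on no four points does the family induce all three partitions into pairs. Such a decomposition is unique \cite{BD}. The elements of $\Dd$ whose finite restrictions are totally decomposable form a closed hereditary set, and this set satisfies (c). Indeed, restrict a semi-metric as in (c) to $[5]$. Since $\Delta_\rho(1,2;3,4)>0$, one of its splits separates $\{1,3\}$ from $\{2,4\}$. By uniqueness, the images of this split under the permutations of $\{3,4,5\}$ occur as well. They violate weak compatibility on $\{1,3,4,5\}$ or on $\{2,3,4,5\}$.
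\end{rem}

\subsection{The additive error}
Let $\rho$ be exchangeable with reduced matrix $r$. Let $\theta_{n,N}(t)$ be the largest fraction of $[n]$ that can be covered by $N$ sets of $r$-diameter at most $t$. We define two numbers in $[0,\infty]$:
\begin{align*}
\lambda&=\inf\Bigl\{t\geq0:\lim_{N\to\infty}\limsup_{n\to\infty}\E[\theta_{n,N}(t)]=1\Bigr\},\\
\eta&=\inf\{e\geq0:\rho\leq\tilde\rho\leq\rho+e\text{ a.\,s.\ for some coupling with a representable }\tilde\rho\}.
\end{align*}

\begin{thm}
\label{thm:add}
Let $\rho$ be an exchangeable semi-metric.
\begin{enumerate}[label=(\roman*)]
\item There is a representable factor $\tilde\rho$ of $\rho$ such that a.\,s., for all $i,j$,
\[\rho(i,j)\leq\tilde\rho(i,j)\leq\rho(i,j)+\min\{\lambda,\,2(\kappa(i)\vee\kappa(j))\}.\]
\item We have $\lambda/2\leq\eta\leq\lambda$. Each of the two equalities occurs for some $\rho$ with $0<\lambda<\infty$.
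\item If $\rho$ is a.\,s.\ $\delta$-hyperbolic, then $\lambda\leq2\delta$. For each $\delta>0$, there is such a $\rho$ with $\eta=2\delta$.
\end{enumerate}
\end{thm}
In particular, $\rho$ is representable if and only if $\lambda=0$. We do not give a formula for $\eta$ itself, and by (ii) none exists in terms of $\lambda$ alone.

\section{Proofs}
\label{sec:proofs}
\subsection{A universal separable semi-metric}
Let $G=\{g\in\R_+^\N:\inf_kg(k)=0\}$, with the product topology. For $g,g'\in G$, we set
\[D_n(g,g')=\max_{k\leq n}|g(k)-g'(k)|,\qquad S_n(g,g')=\min_{k\leq n}(g(k)+g'(k)),\]
and
\[R(g,g')=\inf_{n\in\N}\bigl(D_n(g,g')\vee S_n(g,g')\bigr).\]

\begin{lem}
\label{lem:R}
The function $R$ is a continuous semi-metric on $G$, and
\begin{equation}
\label{eq:R}
\inf_k(g(k)+g'(k))\leq R(g,g')\leq\sup_k|g(k)-g'(k)|.
\end{equation}
\end{lem}
\begin{proof}
Symmetry and the first inequality are clear. Write $M_n=D_n\vee S_n$. When one argument is changed from $g'$ to $g''$, both $D_n$ and $S_n$ change by at most $D_n(g',g'')$. For $n\leq n'$, this gives
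\[R(g,g'')\leq M_n(g,g'')\leq M_n(g,g')+D_n(g',g'')\leq M_n(g,g')+M_{n'}(g',g'').\]
For $n'\leq n$, the same bound follows by exchanging the roles of $g$ and $g''$. Taking infima yields the triangle inequality. Finally, for each $n$,
\[R(g,g')\leq M_n(g,g')\leq D_n(g,g')+2\min_{k\leq n}g(k),\]
and the last term tends to zero as $n\to\infty$. This proves the second inequality in \eqref{eq:R}. It also shows that $R(g,g)=0$, and that $R(g,g')\to0$ as $g'\to g$.
\end{proof}

Let $(Z,R)$ be the metric completion of $(G,R)$. It is separable because $R$ is continuous.

\begin{proof}[Proof of Proposition~\ref{prop:repr}]
Suppose that $\chi_0$ represents $\rho$. We may assume that $\rho=\alpha(r,v)$, where $(r,v)$ has conditional distribution $\nu^{\chi_0}$ given $\chi_0$. The terms of an iid sequence in a separable metric space lie a.\,s.\ in the support of their distribution. Hence a.\,s., for all $i$ and $\ep>0$,
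\begin{equation}
\label{eq:twins}
r(i,j)+|v(i)-v(j)|<\ep\quad\text{for infinitely many }j.
\end{equation}
In particular $r$ is dust-free, so $\beta(\rho)=(r,v)$ by Lemma~\ref{lem:beta}. Now \eqref{eq:recon} gives (i) and $\chi=\chi_0$ a.\,s. Thus $(\chi,\rho')$ is distributed as $(\chi,\rho)$. This proves (ii), (iii), and the uniqueness.

Conversely, let $(r,v)=\beta(\rho)$ and suppose that $r$ is a.\,s.\ dust-free. The pair $(r,v)$ is exchangeable because $\beta$ commutes with permutations. Set $g_i=(r(2k-1,2i))_{k\in\N}$. Then $\inf_kg_i(k)$ is distributed as $\kappa(1)$, so $g_i\in G$ a.\,s. By the triangle inequality,
\[\sup_k|g_i(k)-g_j(k)|\leq r(2i,2j)\leq\inf_k(g_i(k)+g_j(k)).\]
Together with \eqref{eq:R}, this forces $R(g_i,g_j)=r(2i,2j)$. The sequence $(g_i,v(2i))_{i\in\N}$ in $Z\times\R_+$ is exchangeable. By de Finetti's theorem, it is conditionally iid given a random probability measure $\mu$. The class of $(Z,R,\mu)$ depends continuously on $\mu$, and it represents $(\rho(2i,2j))_{i,j}$. This matrix is distributed as $\rho$.
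\end{proof}

By Lemma~\ref{lem:beta} and Proposition~\ref{prop:repr}, the semi-metric $\alpha(s,w)$ is representable whenever $(s,w)$ is exchangeable and $s$ is a.\,s.\ dust-free. All our approximations are of this form.

\subsection{Approximation from Kat\v{e}tov functions}
A \emph{Kat\v{e}tov function} for $d\in\Dd$ is a function $h:\N\to\R_+$ with
\[|h(i)-h(j)|\leq d(i,j)\leq h(i)+h(j)\quad\text{for all }i,j.\]
For a sequence $(h_k)$ of such functions, we define
\begin{equation}
\label{eq:sw}
w(i)=\inf_kh_k(i),\quad g_i=(h_k(i)-w(i))_{k\in\N},\quad s(i,j)=R(g_i,g_j)\vee|w(i)-w(j)|.
\end{equation}

\begin{lem}
\label{lem:sandwich}
We have $(s,w)\in\hat\Dd$, $s\leq2d$, and for all $i,j$,
\begin{equation}
\label{eq:sandwich}
d(i,j)\leq s(i,j)+w(i)+w(j)\leq d(i,j)+2(w(i)\vee w(j)).
\end{equation}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:R}, $s$ is a semi-metric. The lower bound in \eqref{eq:R} gives
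\[s(i,j)+w(i)+w(j)\geq\inf_k(h_k(i)+h_k(j))\geq d(i,j).\]
The upper bound gives $s(i,j)\leq d(i,j)+|w(i)-w(j)|$, which is the second inequality in \eqref{eq:sandwich}. It also implies $s\leq2d$, since $w$ is $1$-Lipschitz for $d$.
\end{proof}

The Kat\v{e}tov functions that we use involve additional randomness. A conditional expectation of a dust-free semi-metric can have dust, so we have to regularize them before we average this randomness out.

\begin{prop}
\label{prop:factor}
Let $(h_k)$ be random Kat\v{e}tov functions for a random $d\in\Dd$ such that $(d,(h_k))$ is exchangeable. Let $u\in\R_+^\N$ be a measurable function of $d$ with $\inf_kh_k\leq u$ a.\,s. Then there is a measurable function $(\bar s,\bar w)\in\hat\Dd$ of $d$ such that $(d,\bar s,\bar w)$ is exchangeable, $\bar s$ is a.\,s.\ dust-free, and a.\,s., for all $i,j$,
\begin{equation}
\label{eq:bar}
\begin{gathered}
|\bar w(i)-\bar w(j)|\leq\bar s(i,j),\\
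d(i,j)\leq\bar s(i,j)+\bar w(i)+\bar w(j)\leq d(i,j)+2(u(i)\vee u(j)).
\end{gathered}
\end{equation}
\end{prop}
\begin{proof}
\emph{Step 1: Lower envelopes.} For $i,m\in\N$ and a finite set $F\subset\N\setminus\{i\}$, let
\[V(i,F,m)=\{j\in\N\setminus F:\lfloor2^md(a,j)\rfloor=\lfloor2^md(a,i)\rfloor\text{ for all }a\in F\}.\]
This set contains $i$, and it decreases when $F$ or $m$ increases. For a Kat\v{e}tov function $h$, we set
\[h^*(i)=\sup_{F,m}\ \inf_{j\in V(i,F,m)}h(j)\ \leq\ h(i).\]
We claim that $h^*$ is again a Kat\v{e}tov function. Let $i\neq j$ and $m\in\N$. Choose $i'\in V(i,\{j\},m)$ with $h(i')<h^*(i)+2^{-m}$. As $i'\neq j$, we can then choose $j'\in V(j,\{i'\},m)$ with $h(j')<h^*(j)+2^{-m}$. It follows that
\[d(i,j)\leq d(i',j)+2^{-m}\leq d(i',j')+2\cdot2^{-m}\leq h^*(i)+h^*(j)+4\cdot2^{-m}.\]
With the same $i'$, we also have
\[h^*(j)\leq h(j)\leq h(i')+d(i',j)\leq h^*(i)+d(i,j)+2\cdot2^{-m}.\]
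Letting $m\to\infty$ proves the claim.

We now define $w$, $g_i$, and $s$ by \eqref{eq:sw} from the functions $h_k^*$. The construction commutes with permutations, so $(d,s,w)$ is exchangeable. Also $w\leq u$ a.\,s.

\emph{Step 2: Close points that are selected by $d$ alone.} For $m\geq2$, let
\[V_m=V(1,\{2,\ldots,m\},m),\qquad J_m=\min(V_m\setminus\{1\}).\]
The labels $(\lfloor2^md(a,j)\rfloor)_{2\leq a\leq m}$, indexed by $j\in\{1,m+1,m+2,\ldots\}$, form an exchangeable sequence in a countable set. By de Finetti's theorem the first label recurs, so $J_m<\infty$ a.\,s. We show that
\begin{equation}
\label{eq:close}
s(1,J_m)\to0\quad\text{in probability.}
\end{equation}
Write $H_i=(h_k^*(i))_k$ and $L_m=(\inf_{j\in V_m}h_k(j))_k$. The transposition of $1$ and $j$ preserves the event $\{J_m=j\}$. On this event it leaves $L_m$ unchanged and exchanges $H_1$ with $H_j$. Summing over $j$, we see that
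\begin{equation}
\label{eq:swap}
(H_1,H_{J_m},L_m)\quad\text{is distributed as}\quad(H_{J_m},H_1,L_m).
\end{equation}
By the definition of $h_k^*$, each coordinate of $L_m$ increases to the corresponding coordinate of $H_1$. By \eqref{eq:swap}, each coordinate of $H_{J_m}-L_m$ then tends to zero in probability. Hence $h_k^*(J_m)\to h_k^*(1)$ in probability for every $k$.

Since $w(J_m)\leq h_k^*(J_m)$ for all $k$, it follows that $(w(J_m)-w(1))^+\to0$ in probability. The distribution of $w(J_m)-w(1)$ is symmetric by \eqref{eq:swap}, so $w(J_m)\to w(1)$ in probability. Thus $g_{J_m}\to g_1$ in probability, and \eqref{eq:close} follows from the continuity of $R$.

\emph{Step 3: Averaging.} Let $(\bar s,\bar w)$ be the mean of $(s,w)$ under a regular conditional distribution given $d$. All entries are finite because $s\leq2d$ and $w\leq u$. The triangle inequality and \eqref{eq:bar} follow by integration from \eqref{eq:sw} and Lemma~\ref{lem:sandwich}. As $(d,s,w)$ is exchangeable, the map $d\mapsto(\bar s,\bar w)$ commutes a.\,s.\ with finite permutations. Hence $(d,\bar s,\bar w)$ is exchangeable.

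Pass to a subsequence along which \eqref{eq:close} holds a.\,s. The index $J_m$ is a function of $d$, and $d(2,J_m)\leq d(2,1)+1$. Therefore
\[s(1,J_m)\leq2d(1,J_m)\leq4d(1,2)+2.\]
Dominated convergence under the conditional distribution gives $\bar s(1,J_m)\to0$ a.\,s.\ along the subsequence. By exchangeability, $\bar s$ is a.\,s.\ dust-free.
\end{proof}

\begin{lem}
\label{lem:extra}
Let $d$ be a spreadable semi-metric. On an extension of the probability space, there are Kat\v{e}tov functions $(h_k)$ for $d$ such that the sequence $((h_k(i))_k)_{i\in\N}$ is exchangeable and
\[\inf_kh_k(i)\leq\inf_{j\neq i}d(i,j)\quad\text{for all }i\text{ a.\,s.}\]
If $d$ is exchangeable, then so is $(d,(h_k))$.
\end{lem}
\begin{proof}
Fix $0<t_1<t_2<\cdots<1$, and let $T=\Z\cup\{t_1,t_2,\ldots\}$. By spreadability and Kolmogorov's theorem, there is a random semi-metric $d'$ on $T$ whose restriction to any increasing $n$-tuple is distributed as $(d(i,j))_{i,j\in[n]}$. We may assume that $d'(t_i,t_j)=d(i,j)$.

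The functions $h_k(i)=d'(k,t_i)$, $k\in\Z$, are Kat\v{e}tov functions for $d$. The sequence $((h_k(i))_k)_i$ is spreadable, hence exchangeable by Ryll-Nardzewski's theorem \cite[Theorem 1.1]{K}. If $d$ is exchangeable, then $d'$ is exchangeable, which gives the last assertion.

For $j\neq i$, there is an order isomorphism from $\Z\cup\{t_i\}$ onto $\Z\cup\{t_i,t_j\}$ that fixes $t_i$. So $\inf_kh_k(i)$ and $d(i,j)\wedge\inf_kh_k(i)$ have the same distribution. As one of them dominates the other, they are a.\,s.\ equal. It remains to enumerate $\Z$ by $\N$.
\end{proof}

\subsection{Proof of the criterion for exactness}
Let $r$ be the reduced matrix of $\rho$. For $\ep>0$, distinct $a,c\in\N$, and $y\in\Q$, we consider the \emph{slice}
\[\Sigma_\ep(a,c,y)=\{b\in\N\setminus\{a,c\}:r(a,b)+r(b,c)<r(a,c)+\ep,\ |r(a,b)-y|<\ep\}.\]
For fixed $\ep$, the slices cover $\N$ by \eqref{eq:beta} and \eqref{eq:excess}. If $b\neq b'$ lie in $\Sigma_\ep(a,c,y)$, then $r(a,b)+r(b',c)<r(a,b')+r(b',c)+2\ep<r(a,c)+3\ep$. That is,
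\begin{equation}
\label{eq:slice}
\Delta_\rho(a,c;b,b')>r(b,b')-3\ep.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Suppose that $\rho$ is not representable. By Proposition~\ref{prop:repr}, we have $\P(\kappa(1)>4\ep)>0$ for some $\ep>0$. Since countably many slices cover $\N$, there are deterministic $a,c,y$ and $K<\infty$ such that the set
\[B=\{b\in\Sigma_\ep(a,c,y):\kappa(b)>4\ep,\ \rho(a,b)\leq K\}\]
contains $1$ with positive probability. The indicators $\I{b\in B}$, $b\notin\{a,c\}$, are exchangeable. By de Finetti's theorem, $B$ has positive density with positive probability. By \eqref{eq:slice}, $\Delta_\rho(a,c;b,b')>\ep$ for all distinct $b,b'\in B$. So there is a dense obstruction with positive probability.

Now let $\rho$ be representable, and let $\ep>0$. For $i>N$, exchangeability and dust-freeness of $r$ give
\begin{equation}
\label{eq:cover}
\P\Bigl(\min_{k\leq N}r(k,i)>\ep\Bigr)=\P\Bigl(\min_{2\leq k\leq N+1}r(1,k)>\ep\Bigr)\to0\qquad(N\to\infty).
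\end{equation}
The set of those $i$ with $\min_{k\leq N}r(k,i)>\ep$ has a density by de Finetti's theorem. This density decreases in $N$, and by \eqref{eq:cover} its limit is zero a.\,s. We work on the event that this holds for all rational $\ep>0$. There, every set $B$ of positive upper density has infinitely many elements in a single closed $r$-ball of radius $\ep$. It therefore contains distinct $b,b'$ with $r(b,b')$ arbitrarily small. The triangle inequality gives $\Delta_r(a,c;b,b')\leq2r(b,b')$, so $B$ is not part of an obstruction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
By Theorem~\ref{thm:exact}, (b) implies (a).

Suppose that $\rho$ is as in (c). Let $f(i)$, $i\in\N$, be independent, with $f(i)$ uniform on $\{1,2,i+2\}$. Then $(\rho(f(i),f(j)))_{i,j}$ is exchangeable and lies in $\Cc$. It has a.\,s.\ a dense obstruction with $B=\{i:f(i)\geq3\}$. So (a) implies (c).

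Suppose that $(a,c,B)$ is an obstruction in some $\rho\in\Cc$. As $B$ is bounded, Ramsey's theorem gives for each $n$ an infinite set $B_n\subset B$ on which each of $\rho(a,b)$, $\rho(c,b)$, and $\rho(b,b')$ with $b\neq b'$ varies by at most $1/n$. Restrict $\rho$ to $\{a,c\}\cup B_n$ and relabel so that $a,c$ become $1,2$. These matrices lie in $\Cc$ and are uniformly bounded. Any subsequential limit is an element of $\Cc$ of the form excluded in (c). So (c) implies (b).
\end{proof}

\subsection{Proof of the distortion bounds}
\label{sec:proof-main}
\begin{proof}[Proof of Theorem~\ref{thm:main}, except for optimality]
For $q=\infty$, Remark~\ref{rem:tree} and Theorem~\ref{thm:exact} show that we can take $\tilde\rho=\rho$.

Let $q<\infty$. We apply Lemma~\ref{lem:extra} and Proposition~\ref{prop:factor} to the semi-metric $d=\rho^q$, with $u(i)=\inf_{j\neq i}d(i,j)$. Set
\[P(i,j)=\bar s(i,j)+\bar w(i)+\bar w(j)\]
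for all $i,j$, including $i=j$. By \eqref{eq:bar} and the triangle inequality for $\bar s$,
\begin{gather}
d(i,j)\leq P(i,j)\leq3d(i,j)\quad\text{for }i\neq j,\label{eq:P3}\\
P(j,j)\leq P(i,j),\qquad P(i,k)+P(j,j)\leq P(i,j)+P(j,k).\label{eq:partial}
\end{gather}
The function $\varphi(x)=x^{1/q}$ is increasing and concave. Hence
\[\varphi(x+y-z)+\varphi(z)\leq\varphi(x)+\varphi(y)\quad\text{for }0\leq z\leq x\wedge y.\]
Taking $x=P(i,j)$, $y=P(j,k)$, and $z=P(j,j)$ shows that \eqref{eq:partial} also holds for $\varphi\circ P$. This implies that
\[\tilde v(i)=\tfrac12\varphi(P(i,i)),\qquad\tilde r(i,j)=\varphi(P(i,j))-\tilde v(i)-\tilde v(j)\]
define an element $(\tilde r,\tilde v)$ of $\hat\Dd$.

If $\bar s(i,j_n)\to0$, then $\bar w(j_n)\to\bar w(i)$ by \eqref{eq:bar}, and hence $\tilde r(i,j_n)\to0$. So $\tilde r$ is a.\,s.\ dust-free, and $\tilde\rho=\alpha(\tilde r,\tilde v)$ is a representable factor of $\rho$. Off the diagonal $\tilde\rho=\varphi\circ P$, so \eqref{eq:main} follows from \eqref{eq:P3}.
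\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spread}]
Let $q<\infty$ and $d=\rho^q$. Define $(s,w)$ by \eqref{eq:sw} from the functions of Lemma~\ref{lem:extra}. Then $(g_i,w(i))_{i\in\N}$ is an exchangeable sequence in the separable space $Z\times\R_+$. So $(s,w)$ is exchangeable, and $s$ is a.\,s.\ dust-free by de Finetti's theorem. By Lemma~\ref{lem:sandwich}, the preceding proof applies with $(s,w)$ in place of $(\bar s,\bar w)$.

A spreadable semi-ultrametric is a $q$-semi-metric for all $q<\infty$. Letting $q\to\infty$ in \eqref{eq:main} shows that it is a limit in distribution of exchangeable semi-metrics. It is therefore exchangeable, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Proof of the additive bounds}
\begin{proof}[Proof of Theorem~\ref{thm:add}, except for the cases of equality]
Let $(r,v)=\beta(\rho)$.

(i) We construct Kat\v{e}tov functions for $r$, jointly exchangeable with $r$, whose infimum at each $i$ is at most $u(i)=\kappa(i)\wedge(\lambda/2)$. Proposition~\ref{prop:factor} with $d=r$ then shows that $\tilde\rho=\alpha(\bar s,\bar w+v)$ has the asserted properties. Lemma~\ref{lem:extra} provides functions $(h_k)$ with infimum at most $\kappa$, so we may assume $\lambda<\infty$.

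Fix $m\in\N$, and let $t_m=\lambda+1/m$. There is an $N$ such that $\E[\theta_{n,N}(t_m)]\geq1-2^{-m}$ for infinitely many $n$. For such $n$, consider the colorings $\gamma:[n]\to\{0,\ldots,N\}$ in which each class of a nonzero color has $r$-diameter at most $t_m$. Among those that use the color $0$ least often, choose one uniformly at random. Then $((r(i,j))_{i,j\in[n]},\gamma)$ is invariant in distribution under permutations of $[n]$, and $\P(\gamma(1)=0)\leq2^{-m}$.

Extend $\gamma$ to $\N$ by zero. The distributions of $(r,\gamma)$ are tight as $n$ varies. A subsequential weak limit gives a coloring $\gamma_m$ of $\N$ such that $(r,\gamma_m)$ is exchangeable and $\P(\gamma_m(1)=0)\leq2^{-m}$. Its classes of nonzero color have diameter at most $t_m$, because this is a closed condition.

We realize $(h_k),\gamma_1,\gamma_2,\ldots$ conditionally independently given $r$. Their conditional distributions commute a.\,s.\ with finite permutations, so the whole collection is exchangeable together with $r$. To the list $(h_k)$ we add, for each $m$ and each nonzero color, the function
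\[i\mapsto\inf_{j\in A}r(i,j)+t_m/2,\]
where $A$ is the corresponding class of $\gamma_m$. If $A$ is empty, we add $h_1$ instead. As $A$ has diameter at most $t_m$, this is a Kat\v{e}tov function, and it equals $t_m/2$ on $A$. By the Borel--Cantelli lemma, a.\,s.\ each $i$ satisfies $\gamma_m(i)\neq0$ for all large $m$. So the infimum of the enlarged list is at most $u$.

(ii) Part (i) gives $\eta\leq\lambda$. Let $\tilde\rho$ be representable with $\rho\leq\tilde\rho\leq\rho+e$, and let $(\tilde r,\tilde v)=\beta(\tilde\rho)$. By \eqref{eq:beta}, we have $v\geq\tilde v-e$, and hence $r\leq\tilde r+2e$. The closed $\tilde r$-balls of radius $\ep$ around $1,\ldots,N$ thus have $r$-diameter at most $2\ep+2e$. Applying \eqref{eq:cover} to $\tilde r$ gives $\lambda\leq2\ep+2e$ for every $\ep>0$. Hence $\lambda\leq2\eta$.

(iii) The bound \eqref{eq:slice} holds for both orders of $b,b'$. By $\delta$-hyperbolicity, every slice therefore has $r$-diameter at most $2\delta+3\ep$. Let $Q_m$ be finite sets that increase to $\Q$, and consider the finitely many slices with $a,c\in[m]$ and $y\in Q_m$. The probability that they cover a given $b>m$ equals the probability that $1$ is covered by the slices with $a,c\in\{2,\ldots,m+1\}$ and $y\in Q_m$. This tends to $1$ as $m\to\infty$. Hence $\lambda\leq2\delta+3\ep$ for every $\ep>0$.
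\end{proof}

\subsection{Optimality of the constants}
Assign each integer to one of two sides by independent fair coins. Let $d(i,j)=2$ for distinct integers on the same side. For pairs on opposite sides, let the distances be independent and uniform on $\{1,3\}$. Every triangle has side lengths $(2,2,2)$ or $(2,x,y)$ with $x,y\in\{1,3\}$. So $d$ is an exchangeable metric.

\begin{lem}
\label{lem:lower}
Let a representable $\tilde\rho$ be coupled with $d$, and let $A_1,A_3$ be constants. Assume that a.\,s., $\tilde\rho(i,j)\leq A_1$ whenever $d(i,j)=1$, and $\tilde\rho(i,j)\geq A_3$ whenever $d(i,j)=3$. Then $A_3\leq A_1$.
\end{lem}
\begin{proof}
Let $(\tilde r,\tilde v)=\beta(\tilde\rho)$ and $\ep>0$. By \eqref{eq:twins}, a.\,s.\ infinitely many $i$ satisfy $\tilde r(1,i)+|\tilde v(1)-\tilde v(i)|<\ep$. Two of them, $i$ and $i'$, lie on the same side. Almost surely, for every pair of distinct integers $i,i'$ on the same side, there is a $j$ with $d(i,j)=1$ and $d(i',j)=3$. Hence
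\[A_3\leq\tilde\rho(i',j)\leq\tilde\rho(i,j)+2\ep\leq A_1+2\ep.\qedhere\]
\end{proof}

\begin{proof}[End of the proofs of Theorems~\ref{thm:main} and \ref{thm:add}]
For $q<\infty$, the matrix $\rho=d^{1/q}$ is an exchangeable $q$-semi-metric. If $\rho\leq\tilde\rho\leq C\rho$ with $\tilde\rho$ representable, then Lemma~\ref{lem:lower} gives $C\geq3^{1/q}$. For $q=\infty$, the bound $C\geq1$ is trivial.

Now let $\rho=d$. Almost surely each point is at distance $1$ from two points that are at distance $2$ from each other. So $d$ is its own reduced matrix. The two sides have diameter $2$, hence $\lambda\leq2$. Lemma~\ref{lem:lower} with $A_1=1+e$ and $A_3=3$ gives $\eta\geq2$. Thus $\eta=\lambda=2$.

The metric $d$ is $1$-hyperbolic. To see this, consider for four distinct points the three sums of distances that belong to the three pairings. If the points lie on one side, the sums are equal. If exactly three lie on one side, the sums are in $\{3,5\}$. Otherwise one sum is $4$ and the others are in $\{2,4,6\}$. In each case, the largest sum exceeds the second largest by at most $2$. So $\delta d$ is $\delta$-hyperbolic and has $\eta=2\delta$.

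Finally, change all distances between opposite sides to $1$. The resulting metric is again its own reduced matrix. Its sets of diameter less than $2$ have at most two elements, so $\lambda=2$. The metric $2\cdot\I{i\neq j}$ is represented by a single point with mark $1$, and it approximates with error $1$. Hence $\eta=1=\lambda/2$.
\end{proof}

\section*{List of notation}
{\small
$\Dd$, $\hat\Dd$: semi-metrics on $\N$, without and with marks (Section~\ref{sec:dec})\\
$\alpha$, $\beta$: the maps that attach and remove the branches (Section~\ref{sec:dec})\\
$\kappa(i)$: distance from $i$ to the other integers in the reduced matrix (Section~\ref{sec:dec})\\
$\Delta_\rho$: the four-point expression that defines obstructions (Section~\ref{sec:dec})\\
$\hat\M$, $\nu^\chi$: marked metric measure spaces and their sampling distributions (Section~\ref{sec:results})\\
$\hat\Dd^*$, $\hat\psi$: reconstruction of a space from a sample (Section~\ref{sec:results})\\
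$\lambda$, $\eta$: covering scale and least additive error (Section~\ref{sec:results})\\
$G$, $R$, $Z$: the universal space and its completion (Section~\ref{sec:proofs})
}

\begin{thebibliography}{99}
\small
\bibitem{BD} H.-J. Bandelt and A. W. M. Dress. A canonical decomposition theory for metrics on a finite set. \emph{Adv. Math.} 92 (1992), 47--105.
\bibitem{CS} S. Chatterjee and L. Sloman. Average Gromov hyperbolicity and the Parisi ansatz. \emph{Adv. Math.} 376 (2021).
\bibitem{DGP} A. Depperschmidt, A. Greven, and P. Pfaffelhuber. Marked metric measure spaces. \emph{Electron. Commun. Probab.} 16 (2011), 174--188.
\bibitem{E} G. Elek. Samplings and observables. Invariants of metric measure spaces. arXiv:1205.6936.
\bibitem{ET} G. Elek and G. Tardos. Convergence and limits of finite trees. \emph{Combinatorica} 42 (2022). arXiv:2001.00905.
\bibitem{FHP} N. Forman, C. Haulk, and J. Pitman. A representation of exchangeable hierarchies by sampling from random real trees. \emph{Probab. Theory Related Fields} 172 (2018), 1--29.
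\bibitem{FLS} F. Foutel-Rodier, A. Lambert, and E. Schertzer. Exchangeable coalescents, ultrametric spaces, nested interval-partitions: A unifying approach. \emph{Ann. Appl. Probab.} 31 (2021). arXiv:1807.05165.
\bibitem{G} S. Gufler. A representation for exchangeable coalescent trees and generalized tree-valued Fleming-Viot processes. \emph{Electron. J. Probab.} 23 (2018). Cited with the numbering of arXiv:1608.08074.
\bibitem{J} S. Janson. Tree limits and limits of random trees. \emph{Combin. Probab. Comput.} 30 (2021). arXiv:2005.13832.
\bibitem{K} O. Kallenberg. \emph{Probabilistic Symmetries and Invariance Principles}. Springer, 2005.
\bibitem{Ka} M. Kat\v{e}tov. On universal metric spaces. In \emph{General Topology and its Relations to Modern Analysis and Algebra VI}, Heldermann, 1988, 323--330.
\bibitem{KSW} J. Kleinberg, A. Slivkins, and T. Wexler. Triangulation and embedding using small sets of beacons. \emph{J. ACM} 56 (2009).
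\bibitem{M} S. G. Matthews. Partial metric topology. \emph{Ann. New York Acad. Sci.} 728 (1994), 183--197.
\bibitem{TZ} M. Thorup and U. Zwick. Approximate distance oracles. \emph{J. ACM} 52 (2005), 1--24.
\bibitem{V} A. M. Vershik. Random and universal metric spaces. arXiv:math/0205086.
\end{thebibliography}
\end{document}
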